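\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\muD}{{\mu\mathrm{D}}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\un}{\mathfrak{un}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[Exact spectral range and sharp reducibility]{Exact spectral range and sharp reducibility for nonuniformly kinematically similar systems}
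\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallegos and Jara showed that a nonuniform $(\mu,\varepsilon)$-kinematic similarity can change the nonuniform $\mu$-dichotomy spectrum, and gave an enclosure for the new spectrum. We determine, for every linear system and every $\varepsilon$, the union and the intersection of the spectra of all similar systems. Both are spectra of weighted dichotomies, and the union is attained by a single system. We also prove their conjecture on the optimal ratio maps. We then establish the reducibility theorem whose earlier proofs relied on invariance. A system with nonuniform bounded growth and spectral intervals of length at most $w$ is $(\mu,\varepsilon)$-similar, for every $\varepsilon>w/2$, to a block diagonal system whose blocks have these intervals as both their nonuniform and their uniform spectra. The constant $1/2$ is optimal.
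\end{abstract}

\maketitle

\section{Introduction}

Let $A,B\colon\R\to\R^{d\times d}$ be locally integrable. We compare the systems
\begin{equation}\label{A}
\dot y=A(t)y
\end{equation}
and
\begin{equation}\label{B}
\dot z=B(t)z,
\end{equation}
with evolution operators $\Phi(t,s)$ and $\Psi(t,s)$, when they are related by a possibly unbounded change of variables $y=S(t)z$. We often call them simply $A$ and $B$.

\subsection{Nonuniform spectra and changes of variables}
The dichotomy spectrum of Sacker and Sell \cite{SS} and Siegmund \cite{Sieg1} is unchanged when $S$ and $S^{-1}$ are bounded. Using this fact and a construction that goes back to Coppel \cite{Coppel}, Siegmund \cite{Sieg2} reduced \eqref{A} to block diagonal form, with one block for each spectral interval. Spectra for the nonuniform dichotomies of Barreira and Valls \cite{BV} were introduced by Chu {\it et al.} \cite{Chu} and Zhang \cite{Zhang}, and for a general growth rate $\mu$ by Silva \cite{Silva}. Each of these three papers derives a reducibility theorem from an invariance statement for unbounded $S$.

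Gallegos and Jara \cite{GJ} showed that this invariance fails. Write $\Sigma(A)$ for the nonuniform $\mu$-dichotomy spectrum. Their substitute for invariance \cite[Corollary 3.16]{GJ} is the inclusion
\begin{equation}\label{GJ}
\Sigma(B)\subset\Sigma^{3\varepsilon}(A)
\end{equation}
for $(\mu,\varepsilon)$-similar systems with nonuniform bounded growth. Here $\Sigma^{3\varepsilon}(A)$ is a neighborhood of $\Sigma(A)$ defined through their optimal ratio maps. They stated a conjecture on the size of these maps, and suggested revisiting the results that had used invariance. The discrete case was studied by Casta\~neda, Gallegos and Jara \cite{CGJ}, who point out that one cannot conclude that a system shares its spectrum with its block diagonalization. To our knowledge, \eqref{GJ} is the best comparison available so far.

\subsection{Main results}
We insert a real parameter $r$ in the dichotomy estimates and obtain closed sets $\Sigma_r(A)$ with $\Sigma_0(A)=\Sigma(A)$; see Definition~\ref{weighted}. Write $B\sim_\varepsilon A$ for nonuniform $(\mu,\varepsilon)$-kinematic similarity.
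\begin{itemize}
\item For every system $A$, with no growth assumption, Theorem~\ref{range} gives
\[
\bigcup_{B\sim_\varepsilon A}\Sigma(B)=\Sigma_{\varepsilon}(A),
\qquad
\bigcap_{B\sim_\varepsilon A}\Sigma(B)=\Sigma_{-\varepsilon}(A).
\]
The first identity replaces \eqref{GJ} by the smallest possible enclosure, which can be strictly smaller (Example~\ref{scalar}). The second identifies the spectral points that no transformation of size $\varepsilon$ can remove.
\item The endpoints of the spectrum obey a min-max formula (Theorem~\ref{minmax}). This proves the conjecture of \cite{GJ}, with equality (Corollary~\ref{conj}). Each min-max value moves by at most $3\varepsilon$, and the constant $3$ is optimal (Corollary~\ref{weyl}).
\end{itemize}

\subsection{Consequences for reducibility}
The classical reduction can shrink the spectrum (Example~\ref{sharp}). There is also a second obstacle: the spectrum of a diagonal system can be larger than the union of the spectra of its entries (Example~\ref{union}). A different construction overcomes both. Theorem~\ref{red} gives a reduction that preserves the spectrum, has optimal size, and turns every dichotomy into a uniform one. Theorem~\ref{redgen} shows that, if no bound on $\varepsilon$ is required, blocks with the correct spectra exist for every system. This recovers the block decomposition asserted in \cite[Theorem 12]{Silva}.

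\section{Weighted dichotomy constants}

We first recall the notions of \cite{Silva,GJ}. Fix a differentiable growth rate, that is, a differentiable increasing bijection $\mu\colon\R\to(0,\infty)$ with $\mu(0)=1$. An invariant projector is a family of projections with $P(t)\Phi(t,s)=\Phi(t,s)P(s)$. It is determined by $P(0)$, which we also denote by $P$.

\begin{definition}
System \eqref{A} has a \textbf{nonuniform $\mu$-dichotomy} if there are an invariant projector $P$ and constants $K\ge1$, $\theta,\nu\ge0$ and $\alpha,\beta$ with $\alpha+\theta<0<\beta-\nu$ such that
\begin{align*}
\|\Phi(t,s)P(s)\|&\le K\big(\mu(t)/\mu(s)\big)^{\alpha}\mu(s)^{\sgn(s)\theta},&&t\ge s,\\
\|\Phi(t,s)[\Id-P(s)]\|&\le K\big(\mu(t)/\mu(s)\big)^{\beta}\mu(s)^{\sgn(s)\nu},&&t\le s.
\end{align*}
The \textbf{resolvent} $\rho(A)$ consists of those $\gamma\in\R$ for which $A-\gamma(\mu'/\mu)\Id$ has such a dichotomy. Its components are the \textbf{gaps}, and $\Sigma(A)=\R\setminus\rho(A)$. Requiring $\theta=\nu=0$ gives the uniform spectrum $\Sigma_\muD(A)\supset\Sigma(A)$. The system has \textbf{nonuniform bounded growth} if, for some $K,a,\kappa\ge0$,
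\[
\|\Phi(t,s)\|\le K\big(\mu(t)/\mu(s)\big)^{\sgn(t-s)a}\mu(s)^{\sgn(s)\kappa},\qquad t,s\in\R.
\]
\end{definition}

\begin{definition}
Let $\varepsilon\ge0$. We write $B\sim_\varepsilon A$ if there are $K>0$ and a locally absolutely continuous $S\colon\R\to GL_d(\R)$ such that
\[
\Phi(t,s)S(s)=S(t)\Psi(t,s),\qquad \|S(t)^{\pm1}\|\le K\mu(t)^{\sgn(t)\varepsilon},\qquad t,s\in\R.
\]
We call $S$ a \textbf{Lyapunov matrix of size $\varepsilon$}.
\end{definition}

Absolute continuity is the regularity that matches locally integrable coefficients. When $A$ is continuous, the transformations constructed in our theorems are differentiable everywhere, as required in \cite{GJ}.

\begin{remark}\label{time}
Let $\ell=\log\mu$, so that $\mu(t)^{\sgn(t)}=e^{|\ell(t)|}$. In the time variable $\ell(t)$, all these estimates take the form they have for $\mu(t)=e^t$; see \cite{DS} for a systematic study of this rescaling. The rescaled evolution operator is continuous, and we use no further regularity of it.

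The systems we construct have evolution operators $H(t)H(s)^{-1}$ with $H$ smooth. In the original time they correspond to
\[
B(t)=\ell'(t)\,(H'H^{-1})(\ell(t)),\qquad S(t)=\Phi(t,0)H(\ell(t))^{-1}.
\]
These have the required regularity because $\ell$, being increasing and everywhere differentiable, is locally absolutely continuous. Our examples transfer by replacing $A(t)$ with $\ell'(t)A(\ell(t))$. Therefore \emph{all results hold for every $\mu$, and we write all formulas with $\mu(t)=e^t$.}
\end{remark}

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the times and vectors involved. We write $f\asymp g$ if also $g\lesssim f$.

\begin{definition}\label{weighted}
Let $r\in\R$ and let $P$ be any invariant projector. Let $\St_r(P)$ and $\Un_r(P)$ be the sets of pairs $(\alpha,\theta)$ and $(\beta,\nu)$ in $\R\times[0,\infty)$ such that, respectively,
\begin{align*}
e^{r(|t|+|s|)}\|\Phi(t,s)P(s)\|&\lesssim e^{\alpha(t-s)+\theta|s|},&&t\ge s,\\
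e^{r(|t|+|s|)}\|\Phi(t,s)[\Id-P(s)]\|&\lesssim e^{\beta(t-s)+\nu|s|},&&t\le s.
\end{align*}
Define, with values in $[-\infty,+\infty]$,
\[
\st_r(P)=\inf_{\St_r(P)}(\alpha+\theta),\qquad \un_r(P)=\sup_{\Un_r(P)}(\beta-\nu).
\]
The \textbf{$r$-weighted resolvent} and \textbf{$r$-weighted spectrum} are
\[
\rho_r(A)=\bigcup_P\big(\st_r(P),\un_r(P)\big),\qquad \Sigma_r(A)=\R\setminus\rho_r(A).
\]
A superscript indicates the system when necessary.
\end{definition}

For $r=0$ these are the regions and ratios of \cite[Section 2]{GJ} without the sign restrictions. Shifting by $\gamma$ subtracts $\gamma$ from $\alpha$ and $\beta$, so $\Sigma_0(A)=\Sigma(A)$. Note that $\st_r(0)=-\infty$ and $\un_r(\Id)=+\infty$. The \emph{time reversal} $\Phi(t,s)\mapsto\Phi(-t,-s)$ exchanges the stable and unstable estimates, changes the signs of the rates $\alpha,\beta$, and reflects the spectrum.

\begin{lemma}\label{slope}
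For $r\in\R$ and $\delta\ge0$,
\begin{gather*}
\st_r(P)+\delta\le\st_{r+\delta}(P)\le\st_r(P)+3\delta,\\
\un_r(P)-3\delta\le\un_{r+\delta}(P)\le\un_r(P)-\delta.
\end{gather*}
\end{lemma}

\begin{proof}
We have $|t-s|\le|t|+|s|\le|t-s|+2|s|$. Thus $(\alpha,\theta)\in\St_{r+\delta}(P)$ implies $(\alpha-\delta,\theta)\in\St_r(P)$, and $(\alpha,\theta)\in\St_r(P)$ implies $(\alpha+\delta,\theta+2\delta)\in\St_{r+\delta}(P)$. The second line follows by time reversal.
\end{proof}

The next lemma adapts the usual proof of uniqueness of the dichotomy projector, as in \cite[Section 2]{Zhang}. Only one estimate is assumed for each projector.

\begin{lemma}\label{order}
If $r\ge0$ and $\st_r(P)<\un_r(Q)$, then $PQ=QP=P$.
\end{lemma}

\begin{proof}
Since $r\ge0$, there are $(\alpha,\theta)\in\St_0(P)$ and $(\beta,\nu)\in\Un_0(Q)$ with $\alpha+\theta<\beta-\nu$. For $t\ge0$,
\begin{align*}
\|(\Id-Q)P\|&\le\|\Phi(0,t)[\Id-Q(t)]\|\,\|\Phi(t,0)P\|\lesssim e^{(\alpha-\beta+\nu)t},\\
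\|P(\Id-Q)\|&\le\|\Phi(0,-t)P(-t)\|\,\|\Phi(-t,0)(\Id-Q)\|\lesssim e^{(\alpha+\theta-\beta)t}.
\end{align*}
Both bounds tend to zero as $t\to\infty$.
\end{proof}

\begin{theorem}\label{minmax}
Let $r\ge0$. For $k=1,\dots,d$ put
\[
\lambda_k^-(A,r)=\sup_{\rank P<k}\un_r(P),\qquad
\lambda_k^+(A,r)=\inf_{\rank P\ge k}\st_r(P).
\]
Both sequences are nondecreasing in $k$, we have $\lambda_k^-\le\lambda_k^+$, and
\[
\Sigma_r(A)=\R\cap\bigcup_{k=1}^d\big[\lambda_k^-(A,r),\lambda_k^+(A,r)\big].
\]
The components of $\rho_r(A)$ are exactly the nonempty intervals $(\st_r(P),\un_r(P))$. Each determines its projector, and these projectors are strictly nested, increasing from left to right.
\end{theorem}

\begin{proof}
Monotonicity in $k$ is clear. By Lemma~\ref{order}, $\st_r(P)<\un_r(Q)$ forces $\rank P\le\rank Q$. Hence $\lambda_k^-\le\lambda_k^+$.

If $\st_r(P)<\gamma<\un_r(P)$ and $\rank P=j$, then $\lambda_k^+<\gamma$ for $k\le j$ and $\lambda_k^->\gamma$ for $k>j$. Conversely, suppose that $\gamma\in\R$ lies in none of the intervals $[\lambda_k^-,\lambda_k^+]$. Let $j$ be the number of indices with $\lambda_k^+<\gamma$. There are $P,Q$ with
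\[
\rank Q\le j\le\rank P,\qquad \st_r(P)<\gamma<\un_r(Q),
\]
where we take $P=0$ if $j=0$ and $Q=\Id$ if $j=d$. Lemma~\ref{order} gives $P=Q$, so $\gamma\in\rho_r(A)$.

The same lemma shows that the open intervals of two distinct projectors are disjoint, and that the projectors are nested in the order of their intervals.
\end{proof}

For $\gamma$ in a gap with projector $P$, the optimal ratios $\st_P^\gamma$ and $\un_P^\gamma$ of \cite{GJ} are the infimum of $\alpha+\theta$ and the supremum of $\beta-\nu$ over the dichotomies of the $\gamma$-shifted system. The set $\Sigma^\varepsilon(A)$ consists of $\Sigma(A)$ and those $\gamma\in\rho(A)$ with $\min\{-\st_P^\gamma,\un_P^\gamma\}\le\varepsilon$. The conjecture at the end of \cite{GJ} states that $|\st_P^\gamma|\le\gamma-b$ and $\un_P^\gamma\le a-\gamma$ on a gap $(b,a)$.

\begin{corollary}\label{conj}
On every gap $(b,a)$ we have $\st_P^\gamma=b-\gamma$ and $\un_P^\gamma=a-\gamma$. Consequently, $\Sigma^\varepsilon(A)=\Sigma(A)+[-\varepsilon,\varepsilon]$.
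\end{corollary}

\begin{proof}
The stable constants of the shifted system are the pairs $(\alpha-\gamma,\theta)$ with $(\alpha,\theta)\in\St_0(P)$ and $\alpha+\theta<\gamma$. Hence $\st_P^\gamma=\st_0(P)-\gamma$, and $\st_0(P)=b$ by Theorem~\ref{minmax}. The unstable case is symmetric.
\end{proof}

\section{Kinematic similarity and the exact range of the spectrum}

In this section we determine which spectral points can be created or removed by a transformation of size $\varepsilon$. One direction is a direct estimate, as in \cite[Lemma 3.5]{GJ}.

\begin{lemma}\label{transport}
Let $B\sim_\varepsilon A$ through $S$. Then $P\mapsto Q=S^{-1}PS$ is a bijection between the invariant projectors of $A$ and those of $B$, and
\[
\St^A_\varepsilon(P)\subset\St_0^B(Q)\subset\St^A_{-\varepsilon}(P),\qquad
\Un^A_\varepsilon(P)\subset\Un_0^B(Q)\subset\Un^A_{-\varepsilon}(P).
\]
\end{lemma}

\begin{proof}
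Since $\Psi(t,s)Q(s)=S(t)^{-1}\Phi(t,s)P(s)S(s)$, the norms of $\Psi(t,s)Q(s)$ and $\Phi(t,s)P(s)$ differ by a factor at most $K^2e^{\varepsilon(|t|+|s|)}$. The same holds for the complementary projectors.
\end{proof}

For the other direction we construct systems by prescribing the lengths of their solutions.

\begin{lemma}\label{norms}
Let $(N_t)_{t\in\R}$ be norms on a finite-dimensional Euclidean space $W$, with $t\mapsto N_t(x)$ continuous for every $x$. There is a smooth $H\colon\R\to GL(W)$ with $|H(t)x|\asymp N_t(x)$. If $W=\R^d$ and
\begin{equation}\label{sandwich}
e^{-\varepsilon|t|}|\Phi(t,0)x|\lesssim N_t(x)\lesssim e^{\varepsilon|t|}|\Phi(t,0)x|,
\end{equation}
then $B=H'H^{-1}$ satisfies $B\sim_\varepsilon A$. The projector $Q$ corresponding to $P$ satisfies
\begin{equation}\label{opnorm}
\|\Psi(t,s)Q(s)\|\asymp\sup_{x\ne0}\frac{N_t(Px)}{N_s(x)}.
\end{equation}
\end{lemma}

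\begin{proof}
Let $q=\dim W$. The norms are locally bounded on a basis, so $N_t(x)$ is jointly continuous. By John's theorem \cite{John}, for each $t_0$ there is a positive definite $G$ with $N_{t_0}(x)^2\le\langle Gx,x\rangle\le qN_{t_0}(x)^2$. For $t$ near $t_0$ we then have
\[
\tfrac12N_t(x)^2\le\langle Gx,x\rangle\le2qN_t(x)^2.
\]
A smooth partition of unity gives a smooth $G(t)$ satisfying these inequalities for all $t$. Take $H=G^{1/2}$. The remaining assertions follow from $\Psi(t,s)=H(t)H(s)^{-1}$, $S(t)=\Phi(t,0)H(t)^{-1}$ and $Q(t)=H(t)PH(t)^{-1}$.
\end{proof}

We come to the first main result. Part (a) uses an oscillating weight, in the spirit of the example in \cite[Proposition 2.3]{BV}. Part (b) uses a variant of the Lyapunov norms of that theory.

\begin{theorem}\label{range}
Let $A$ be locally integrable and let $\varepsilon\ge0$. Every $B\sim_\varepsilon A$ satisfies
\[
\Sigma_{-\varepsilon}(A)\subset\Sigma(B)\subset\Sigma_\varepsilon(A).
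\]
Moreover:
\begin{itemize}
\item[(a)] there is $B\sim_\varepsilon A$ with $\Sigma(B)=\Sigma_\varepsilon(A)$;
\item[(b)] for each real $\gamma\notin\Sigma_{-\varepsilon}(A)$ there is $B\sim_\varepsilon A$ with $\gamma\notin\Sigma(B)$.
\end{itemize}
Thus the union of the spectra of all $B\sim_\varepsilon A$ is $\Sigma_\varepsilon(A)$, and their intersection is $\Sigma_{-\varepsilon}(A)$.
\end{theorem}

\begin{proof}
The inclusions follow from Lemma~\ref{transport}.

(a) By continuity of $\Phi$, there is an increasing sequence $(t_j)_{j\in\mathbb Z}$, tending to $\pm\infty$, with $t_{j+1}-t_j\le1$ and $\|\Phi(u,v)\|\le2$ for $u,v\in[t_j,t_{j+1}]$. Choose a continuous $g$ with
\[
|g(t)|\le\varepsilon|t|,\qquad g(t_j)=(-1)^j\varepsilon|t_j|.
\]
Apply Lemma~\ref{norms} to $N_t(x)=e^{g(t)}|\Phi(t,0)x|$. We obtain $B\sim_\varepsilon A$ such that, for all corresponding projectors,
\[
\|\Psi(t,s)Q(s)\|\asymp e^{g(t)-g(s)}\|\Phi(t,s)P(s)\|.
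\]
Given $t\ge s$, let $t'$ be the first node of even index with $t'\ge t$, and $s'$ the last node of odd index with $s'\le s$. Then $|t-t'|$ and $|s-s'|$ are at most $2$, while $\|\Phi(t,t')\|$ and $\|\Phi(s',s)\|$ are at most $4$. If $(\alpha,\theta)\in\St_0^B(Q)$, it follows that
\begin{align*}
e^{\varepsilon(|t|+|s|)}\|\Phi(t,s)P(s)\|
&\lesssim e^{g(t')-g(s')}\|\Phi(t',s')P(s')\|\\
&\lesssim e^{\alpha(t'-s')+\theta|s'|}\lesssim e^{\alpha(t-s)+\theta|s|}.
\end{align*}
With Lemma~\ref{transport}, this gives $\St_0^B(Q)=\St_\varepsilon^A(P)$. For $t\le s$, take instead the nearest even node $t'\le t$ and the nearest odd node $s'\ge s$. The same computation gives $\Un_0^B(Q)=\Un_\varepsilon^A(P)$. These identities hold for every $P$, so $\Sigma(B)=\Sigma_\varepsilon(A)$.

(b) Choose $P$, $(\alpha,\theta)\in\St_{-\varepsilon}(P)$ and $(\beta,\nu)\in\Un_{-\varepsilon}(P)$ with $\alpha+\theta<\gamma<\beta-\nu$. Put $L_u(x)=e^{-\varepsilon|u|}|\Phi(u,0)x|$ and
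\[
N_s(x)=L_s(x)+\sup_{u\ge s}e^{-\alpha(u-s)-\theta|s|}L_u(Px)
+\sup_{u\le s}e^{-\beta(u-s)-\nu|s|}L_u(x-Px).
\]
For $u\ge s$,
\[
L_u(Px)\le e^{-\varepsilon|u|}\|\Phi(u,s)P(s)\|\,|\Phi(s,0)x|
\lesssim e^{\alpha(u-s)+\theta|s|}\,e^{\varepsilon|s|}|\Phi(s,0)x|,
\]
and the second supremum is bounded in the same way. Hence the $N_s$ are norms satisfying \eqref{sandwich}. They are continuous in $s$, because a finite supremum of a continuous function over a half-line depends continuously on the endpoint. Let $B$ be given by Lemma~\ref{norms}.

For $u\ge t\ge s$, the definition of $N_s$ gives $L_u(Px)\le e^{\alpha(u-s)+\theta|s|}N_s(x)$. Insert this in the first two terms of $N_t(Px)$; the third vanishes. Since $\theta\ge0$, we obtain
\[
N_t(Px)\le2e^{\alpha(t-s)+\theta|s|}N_s(x),\qquad t\ge s.
\]
Likewise $N_t(x-Px)\le2e^{\beta(t-s)+\nu|s|}N_s(x)$ for $t\le s$. By \eqref{opnorm}, $\gamma\in\rho(B)$.
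\end{proof}

\begin{example}\label{scalar}
Let $c\ge0$ and $A(t)=-c\sgn(t)$, so that $\Phi(t,s)=e^{c|s|-c|t|}$. A pair $(\alpha,\theta)$ with $\theta\ge0$ lies in $\St_r(\Id)$ precisely when
\[
(r-c)|t|+(r+c)|s|\le\alpha(t-s)+\theta|s|,\qquad t\ge s.
\]
Both sides are linear on each of the three cones into which the axes cut this half-plane. Testing on their boundary rays gives the conditions $\alpha\ge r-c$, $\theta\ge2r$ and $\alpha+\theta\ge r+c$. Using also time reversal, we find
\[
\Sigma_r(A)=\big\{\gamma:|\gamma|\le\max\{c+r,\,3r-c\}\big\}.
\]
For $0<\varepsilon\le c$, the union in Theorem~\ref{range} is $[-c-\varepsilon,c+\varepsilon]$, whereas \eqref{GJ} gives the enclosure $[-c-3\varepsilon,c+3\varepsilon]$. The intersection is $[-c+\varepsilon,c-\varepsilon]$. For $c=0$ the union is $[-3\varepsilon,3\varepsilon]$.
\end{example}

\begin{corollary}\label{weyl}
If $B\sim_\varepsilon A$, then for each $k$ and each sign
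\[
\lambda_k^\pm(A,0)-3\varepsilon\le\lambda_k^\pm(B,0)\le\lambda_k^\pm(A,0)+3\varepsilon.
\]
Moreover, $\Sigma(A)+[-\varepsilon,\varepsilon]\subset\Sigma_\varepsilon(A)\subset\Sigma(A)+[-3\varepsilon,3\varepsilon]$. The constants $1$ and $3$ cannot be improved.
\end{corollary}

\begin{proof}
Combine Lemmas~\ref{slope} and~\ref{transport} with Theorem~\ref{minmax}. Optimality follows from Example~\ref{scalar} and Theorem~\ref{range}(a).
\end{proof}

\begin{corollary}\label{tempered}
A Lyapunov matrix $S$ preserves the spectrum of every system if and only if it has size $\delta$ for every $\delta>0$.
\end{corollary}

\begin{proof}
Sufficiency follows from Corollary~\ref{weyl}. Conversely, $S$ transforms $A=0$ into a system $B$ with $\Psi(t,s)=S(t)^{-1}S(s)$. The numbers $\lambda_k^\pm(B,0)$ are finite by Corollary~\ref{weyl}, so they all vanish if $\Sigma(B)=\{0\}$. In particular, $\st_0^B(\Id)=\un_0^B(0)=0$. Setting $s=0$ or $t=0$ in the corresponding estimates gives $\|S(t)^{\pm1}\|\lesssim e^{\delta|t|}$ for every $\delta>0$.
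\end{proof}

\section{Reducibility with preservation of the spectrum}

Any two systems of the same dimension with nonuniform bounded growth are similar for some $\varepsilon$, through $S(t)=\Phi(t,0)\Psi(0,t)$. For such systems, the content of a reducibility theorem therefore lies in the size of the transformation.

\begin{theorem}\label{red}
Assume that \eqref{A} has nonuniform bounded growth. Let $[a_1,b_1],\dots,[a_n,b_n]$ be the components of $\Sigma(A)$, and let $w=\max_i(b_i-a_i)$. For every $\varepsilon>w/2$ there is $B=\diag(B_1,\dots,B_n)\sim_\varepsilon A$ such that
\[
\Sigma(B_i)=\Sigma_\muD(B_i)=[a_i,b_i],\qquad \Sigma(B)=\Sigma_\muD(B)=\Sigma(A).
\]
The evolution operators of the blocks satisfy
\begin{equation}\label{uniform}
\|\Psi_i(t,s)\|\lesssim e^{b_i(t-s)}\quad(t\ge s),\qquad
\|\Psi_i(t,s)\|\lesssim e^{a_i(t-s)}\quad(t\le s).
\end{equation}
The constant $1/2$ cannot be lowered, and $\varepsilon=w/2$ is not sufficient in general.
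\end{theorem}

We set up the notation for any system with $\rho(A)\ne\emptyset$. Let $P_0,\dots,P_n$ be the projectors of the gaps, from left to right. By Theorem~\ref{minmax}, the compact components of $\Sigma(A)$ are
\[
I_i=[a_i,b_i]=[\un_0(P_{i-1}),\st_0(P_i)],\qquad 1\le i\le n.
\]
Let $I_0$ and $I_{n+1}$ be the parts of $\Sigma(A)$ to the left and to the right of all gaps. Each is empty or a half-line. Put
\[
\Pi_0=P_0,\qquad \Pi_i=P_i-P_{i-1}\quad(1\le i\le n),\qquad \Pi_{n+1}=\Id-P_n.
\]
Then $\R^d$ is the direct sum of the spaces $W_i=\Pi_i\R^d$. Under nonuniform bounded growth, $\st_0(\Id)<\infty$ and $\un_0(0)>-\infty$. In that case $P_0=0$, $P_n=\Id$ and $I_0=I_{n+1}=\emptyset$.

Suppose that smooth maps $H_i\colon\R\to GL(W_i)$ satisfy
\begin{equation}\label{blocksandwich}
e^{-\varepsilon|t|}|\Phi(t,0)\Pi_iy|\lesssim|H_i(t)\Pi_iy|\lesssim e^{\varepsilon|t|}|\Phi(t,0)y|,\qquad y\in\R^d.
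\end{equation}
Choose an orthonormal basis in each $W_i$ and set $H(t)y=(H_i(t)\Pi_iy)_i\in\R^d$. Summing over $i$ shows that $\Phi(t,0)H(t)^{-1}$ is a Lyapunov matrix of size $\varepsilon$. It transforms $A$ into the block diagonal system with blocks $B_i=H_i'H_i^{-1}$. We may therefore construct one block at a time.

\begin{lemma}\label{blockproj}
The projector of every gap of a block diagonal system $B$ is block diagonal. In particular, $\Sigma(B_i)\subset\Sigma(B)$ for each block $B_i$.
\end{lemma}

\begin{proof}
Let $J$ be $-\Id$ on one block and $\Id$ on the others. If $Q$ is the projector of a gap, then $JQJ$ is invariant and satisfies the same estimates. Theorem~\ref{minmax} gives $JQJ=Q$. Hence $Q$ is block diagonal, and the dichotomy restricts to each block.
\end{proof}

\begin{lemma}\label{block}
Let $1\le i\le n$, $m=(a_i+b_i)/2$, $h=(b_i-a_i)/2$ and $\varepsilon>h$. Assume that there are $(\alpha',\theta')\in\St_0(P_{i-1})$ and $(\beta',\nu')\in\Un_0(P_i)$ with
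\begin{equation}\label{neighbors}
\alpha'+\theta'\le m\le\beta'-\nu',\qquad \theta',\nu'\le2\varepsilon.
\end{equation}
Then there is a smooth $H_i$ satisfying \eqref{blocksandwich} such that $B_i=H_i'H_i^{-1}$ satisfies \eqref{uniform} and $\Sigma(B_i)=[a_i,b_i]$.
\end{lemma}

\begin{proof}
By shifting $A$ and multiplying $H_i$ by $e^{mt}$ at the end, we may assume $m=0$. Since $\varepsilon>h$, we can choose
\[
(\alpha,\theta)\in\St_0(P_i),\quad \alpha+\theta\le\varepsilon,\qquad
(\beta,\nu)\in\Un_0(P_{i-1}),\quad \beta-\nu\ge-\varepsilon.
\]
Write $\Pi=\Pi_i$. For $x\in W_i$ and $y\in\R^d$ put
\[
L_t(x)=e^{-\varepsilon|t|}|\Phi(t,0)x|,\qquad U_t(y)=e^{\varepsilon|t|}|\Phi(t,0)y|.
\]

\emph{Step 1: norms with the right upper bounds.} Multiplying $\Pi$ on either side by $P_i$ or by $\Id-P_{i-1}$ does not change it. Hence, for $t\ge0$,
\begin{align*}
\|\Phi(t,0)\Pi\|&\lesssim e^{\alpha t},&\|\Phi(-t,0)\Pi\|&\lesssim e^{-\beta t},\\
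\|\Pi\Phi(0,-t)\|&\lesssim e^{(\alpha+\theta)t},&\|\Pi\Phi(0,t)\|&\lesssim e^{-(\beta-\nu)t}.
\end{align*}
All four rates are at most $\varepsilon$, so
\begin{equation}\label{LU}
L_u(\Pi y)\lesssim|\Pi y|\lesssim U_t(y),\qquad u,t\in\R.
\end{equation}
As in McShane's extension formula \cite{McShane}, define
\[
M_t(x)=\sup_{u\in\R}e^{-h|t-u|}L_u(x).
\]
These are norms on $W_i$ with $L_t(x)\le M_t(x)\lesssim|x|$ and $M_t\le e^{h|t-s|}M_s$.

\emph{Step 2: inserting intervals of extremal growth.} Let $\sigma_k=k!$. Let $E$ consist of the numbers $\sigma_k$, $k\ge1$, if $\beta<0$, together with the numbers $-\sigma_k$ if $\alpha>0$. Define
\[
T_t^\sigma=e^{h|\sigma|-h|t-2\sigma|}M_\sigma,\qquad
N_t=\max\Big\{M_t,\ \sup_{\sigma\in E}T_t^\sigma\Big\},
\]
with $N_t=M_t$ if $E$ is empty. We claim that $T_t^\sigma(\Pi y)\lesssim U_t(y)$ uniformly in $\sigma\in E$.

By time reversal it suffices to consider $\sigma>0$, in which case $\beta<0$. We must show that, for all $u,t$,
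\begin{equation}\label{bump}
e^{hD}L_u(\Pi y)\lesssim U_t(y),\qquad D=\sigma-|t-2\sigma|-|u-\sigma|.
\end{equation}
If $D\le0$, this follows from \eqref{LU}. Suppose $D>0$. Since $D\le u$ and $D\le t-u$, we have $0<u<t$. Using $\Pi=(\Id-P_{i-1})-(\Id-P_i)$, $\beta<0$ and \eqref{neighbors}, we get
\begin{align*}
\|\Phi(u,t)\Pi(t)\|&\lesssim e^{\beta u-(\beta-\nu)t}+e^{\nu'u-(\beta'-\nu')(t-u)}\\
&\le e^{\varepsilon t}+e^{2\varepsilon u}
=e^{\varepsilon(u+t)}\big(e^{-\varepsilon u}+e^{-\varepsilon(t-u)}\big)
\le2e^{\varepsilon(u+t)-hD}.
\end{align*}
This proves \eqref{bump}.

The $N_t$ are therefore finite norms with
\[
L_t(\Pi y)\le N_t(\Pi y)\lesssim U_t(y),\qquad N_t\le e^{h|t-s|}N_s.
\]
In particular they are continuous in $t$. Lemma~\ref{norms} gives $H_i$ with $|H_i(t)x|\asymp N_t(x)$. Then \eqref{blocksandwich} and \eqref{uniform} hold, and $\Sigma(B_i)\subset[-h,h]$.

\emph{Step 3: the endpoints.} We have
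\[
T_t^\sigma\le e^{h(|\sigma|-|t-2\sigma|+|t-\sigma|)}M_t.
\]
The exponent vanishes if $|t|\le|\sigma|$, and it is always at most $2h|\sigma|$. Thus, for $k\ge2$,
\begin{equation}\label{return}
N_{\pm\sigma_k}\le e^{\delta_k}M_{\pm\sigma_k},\qquad \delta_k=2h\sigma_{k-1}=o(\sigma_k).
\end{equation}
If $\beta<0$, then
\[
N_{2\sigma_k}\ge e^{h\sigma_k}M_{\sigma_k}\ge e^{h\sigma_k-\delta_k}N_{\sigma_k}.
\]
If $\beta\ge0$, then $L_u(x)\lesssim e^{-h|u|}|x|$ for $u\le0$. Together with \eqref{LU} for $u\ge0$, this gives $M_t(x)\lesssim e^{-h|t|}|x|$ for $t\le0$. Consequently,
\[
N_0(x)\ge|x|\gtrsim e^{h\sigma_k-\delta_k}N_{-\sigma_k}(x).
\]
In both cases there are pairs $(t,s)$ with $t-s=|s|=\sigma_k$ and $\|\Psi_i(t,s)\|\gtrsim e^{h\sigma_k-\delta_k}$. It follows that $\st_0^{B_i}(\Id)\ge h$, and equality holds by \eqref{uniform}. The construction is symmetric under time reversal, so also $\un_0^{B_i}(0)=-h$. By Theorem~\ref{minmax}, $\pm h\in\Sigma(B_i)$.

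\emph{Step 4: there are no interior gaps.} Suppose that $\gamma\in(0,h)$ lies in a gap of $B_i$ with projector $R$. If $H_i(0)x\in\ker R$, the unstable estimate and \eqref{return} give
\[
N_0(x)\lesssim e^{-\gamma\sigma_k}N_{\sigma_k}(x)\lesssim e^{-\gamma\sigma_k+\delta_k}|x|\longrightarrow0.
\]
Thus $R=\Id$, which contradicts $\st_0^{B_i}(\Id)=h>\gamma$. By symmetry, $(-h,0)\subset\Sigma(B_i)$ as well. Since the spectrum is closed and contains $\pm h$, it equals $[-h,h]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
We verify \eqref{neighbors} for each $i$. If $i=n$, then $P_i=\Id$ and we can take $(\beta',\nu')=(m,0)$. If $i<n$, choose $(\beta',\nu')\in\Un_0(P_i)$ with
\[
\beta'-\nu'>\max\{m,\ a_{i+1}-(2\varepsilon-w)\}.
\]
Take $x\in W_{i+1}\setminus\{0\}$. For any $(\alpha,\theta)\in\St_0(P_{i+1})$ and $t\ge0$,
\[
|x|\lesssim e^{(\alpha+\theta)t}|\Phi(-t,0)x|\lesssim e^{(\alpha+\theta-\beta')t}|x|.
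\]
Hence $\beta'\le\st_0(P_{i+1})=b_{i+1}$, and so
\[
\nu'<b_{i+1}-a_{i+1}+2\varepsilon-w\le2\varepsilon.
\]
The pair $(\alpha',\theta')$ is obtained by time reversal.

Lemma~\ref{block} now gives $B\sim_\varepsilon A$ satisfying \eqref{uniform}, with $\Sigma(B_i)=[a_i,b_i]$. By \eqref{uniform}, $\Sigma_\muD(B_i)\subset[a_i,b_i]$ and $\Sigma_\muD(B)\subset\Sigma(A)$. On the other hand, $\Sigma(B_i)\subset\Sigma_\muD(B_i)$, and Lemma~\ref{blockproj} gives $\Sigma(A)\subset\Sigma(B)\subset\Sigma_\muD(B)$. This proves the identities. Optimality is shown in the next example.
\end{proof}

\begin{example}\label{sharp}
Let $\kappa>0$ and $\omega>8\kappa$, and put
\[
A(t)=\begin{pmatrix}0&\omega e^{\kappa|t|}\\0&\omega-\kappa\sgn(t)\end{pmatrix},\qquad
V(t)=\begin{pmatrix}1&1\\0&e^{-\kappa|t|}\end{pmatrix}.
\]
Then $\Phi(t,s)=V(t)\diag(1,e^{\omega(t-s)})V(s)^{-1}$, and $A$ has nonuniform bounded growth. For $P(t)=V(t)\diag(1,0)V(t)^{-1}$ we have
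\[
\|\Phi(t,s)P(s)\|\asymp e^{\kappa|s|},\qquad
\|\Phi(t,s)[\Id-P(s)]\|\asymp e^{\omega(t-s)+\kappa|s|}.
\]
The upper right entry of $\Phi(t,s)$ is $(e^{\omega(t-s)}-1)e^{\kappa|s|}$. Testing the estimates at $s=0$ and at $|t-s|=1$ gives
\[
\un_0(0)=-\kappa,\quad\st_0(P)=\kappa,\quad\un_0(P)=\omega-\kappa,\quad\st_0(\Id)=\omega+\kappa.
\]
A planar system has at most three gaps, so
\[
\Sigma(A)=[-\kappa,\kappa]\cup[\omega-\kappa,\omega+\kappa],\qquad w=2\kappa.
\]
The classical reduction normalizes the columns of $V$. Up to a bounded change of variables it produces $\diag(0,\omega)$, whose spectrum is only $\{0,\omega\}$.

Now let $B\sim_\varepsilon A$ be any diagonal system, with $\varepsilon<\kappa=w/2$. By Lemmas~\ref{slope} and~\ref{transport}, $Q=S^{-1}PS$ satisfies
\[
\st_0^B(Q)<4\kappa<\un_0^B(Q).
\]
By Lemma~\ref{blockproj}, we may permute the coordinates so that $Q=\diag(1,0)$. Since $P=SQS^{-1}$, the first column of $S(t)$ is $(u(t),0)^{\mathsf T}$ for some $u(t)\neq0$, and the first row of $S(t)^{-1}$ is $u(t)^{-1}(1,-e^{\kappa|t|})$. The bounds on $S$ give $|u(t)|\lesssim e^{\varepsilon|t|}$ and $|u(t)|^{-1}\lesssim e^{(\varepsilon-\kappa)|t|}\le1$. Hence
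\[
\|\Psi(t,s)Q\|=|u(s)/u(t)|\lesssim e^{\varepsilon|s|},
\]
so $\st_0^B(Q)\le\varepsilon<\kappa<\un_0^B(Q)$. The point $\kappa\in\Sigma(A)$ thus belongs neither to $\Sigma(B)$ nor to the spectrum of an entry of $B$. The constant $1/2$ is therefore optimal.

Finally, replace $e^{-\kappa|t|}$ by $(1+t^2)^{-1}$ in $V$, and define $\Phi$ and $P$ by the same formulas. By Corollary~\ref{tempered} the spectrum is $\{0,\omega\}$, so $w=0$. If a diagonal $B$ satisfied $B\sim_0A$, then $Q$ would again be diagonal and $P=SQS^{-1}$ would be bounded. Since $\|P(t)\|\asymp1+t^2$, the value $\varepsilon=w/2$ is not sufficient.
\end{example}

The next example shows that preserving $\Sigma(A)$ does not by itself give the blocks the correct spectra.

\begin{example}\label{union}
Let $\omega>3\kappa>0$ and $A=\diag(A_1,0)$, where $A_1$ is scalar with evolution operator
\[
\Phi_1(t,s)=e^{-\omega(t-s)+\kappa(t\cos t-s\cos s)}.
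\]
For $A_1$ we have
\[
\St_0(\Id)=\{\alpha\ge\kappa-\omega,\ \theta\ge2\kappa\},\qquad
\Un_0(0)=\{\beta\le-\kappa-\omega,\ \nu\ge2\kappa\}.
\]
Sufficiency follows from $|t|+|s|\le|t-s|+2|s|$. Necessity follows by taking $t,s\in\pi\mathbb Z$ with $s=0$ or $|t-s|=\pi$. Thus $\Sigma(A_1)=[-\omega-3\kappa,-\omega+3\kappa]$, as in \cite[Example 3.9]{GJ}.

For $A$, the projectors $0$ and $\diag(1,0)$ give the gaps $(-\infty,-\omega-3\kappa)$ and $(-\omega+3\kappa,0)$. A pair in $\St_0^A(\Id)$ must serve both entries, which means exactly $\alpha\ge0$ and $\theta\ge2\kappa$. Hence
\[
\Sigma(A)=\Sigma(A_1)\cup[0,2\kappa],
\]
although the second entry has spectrum $\{0\}$.
\end{example}

We close the section by removing the growth assumption. If $\Sigma(A)=\R$, there is only one spectral interval and nothing to prove.

\begin{theorem}\label{redgen}
Let $A$ be locally integrable with $\Sigma(A)\ne\R$. There are $\varepsilon\ge0$ and
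\[
B=\diag(B_0,\dots,B_{n+1})\sim_\varepsilon A
\]
such that $B_i$ has dimension $\dim W_i$ and $\Sigma(B_i)=I_i$ for every $i$. Blocks of dimension zero are omitted, and the corresponding $I_i$ are empty.
\end{theorem}

\begin{proof}
For $1\le i\le n$, the hypotheses of Lemma~\ref{block} hold once $\varepsilon$ is large. By time reversal, it remains to construct $H_0$. If $P_0=0$, then $I_0=\emptyset$, so assume $P_0\ne0$.

The stable estimate at $t=s$ gives $\|P_0(t)\|\lesssim e^{\kappa|t|}$ for some $\kappa\ge0$. Apply Lemma~\ref{norms} to the norms $|\Phi(t,0)x|$ on $W_0$. The resulting $H_0$ satisfies \eqref{blocksandwich} for $\varepsilon\ge\kappa$. This property survives further smooth Lyapunov transformations of $C=H_0'H_0^{-1}$, with a larger $\varepsilon$. Moreover, $\st_0^C(\Id)\le\st_0^A(P_0)<\infty$. If $I_0=\emptyset$, both numbers are $-\infty$, so $\Sigma(C)=\emptyset$ and we are done.

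Suppose $I_0=(-\infty,b]$. We claim that $\rho(C)$ is bounded below. Otherwise, since there are finitely many gaps, $C$ has an invariant projector $H_0(t)RH_0(t)^{-1}$ with $\st_0=-\infty$ and $\un_0>-\infty$. Let $P$ be the invariant projector of $A$ with $P(0)=RP_0$. The forward estimates for $R$ and the backward estimates for $\Id-R$ pass to $P$ and $P_0-P$, with an extra factor $e^{\kappa|s|}$. Thus $\st_0^A(P)=-\infty$. Also,
\[
\Id-P=(P_0-P)+(\Id-P_0)
\]
satisfies a backward estimate, with the smaller of the two rates $\beta$ and the larger of the two constants $\nu$. Hence $\un_0^A(P)>-\infty$, and $\rho(A)$ contains a left half-line. This contradiction proves the claim.

Choose $r>0$ larger than the length of every bounded gap of $C$. By Lemma~\ref{slope}, only the gap of $\Id$ contributes to $\rho_r(C)$. Therefore $\Sigma_r(C)=(-\infty,c]$ for some $c\in\R$. By Theorem~\ref{range}(a), this is the spectrum of a system similar to $C$. Multiplying its solutions by $e^{(b-c)t}$ gives a similar system with spectrum $I_0$.
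\end{proof}

\section{Closing remarks}

\begin{itemize}
\item By Theorem~\ref{red}, the nonuniform spectrum of a system with nonuniform bounded growth is the uniform spectrum of a similar system with uniform bounded growth. Conditions that depend only on the spectrum, such as nonresonance, pass unchanged to the reduced system. In applications, the effect of $S$ on the nonlinear terms must still be taken into account.

\item We have used the dichotomy of \cite{Silva,GJ} throughout. The definitions in \cite{Chu,Zhang} impose additional relations between the stable and unstable constants. We make no claim about those variants, or about the slow and discrete spectra of \cite{CGJ}.

\item Theorem~\ref{range} decides whether any given point can be added to or removed from the spectrum by a transformation of size $\varepsilon$. All the points that can be added can be added at once. We leave open which sets of points can be removed simultaneously.
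\end{itemize}

\end{document}
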